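# Diffraction of visible points: Meyer sets and noncongruence orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baake, Moody and Pleasants proved that the visible points of a lattice in $\mathbb R^n$, $n\ge2$, have pure point diffraction. We prove that the lattice can be replaced by any pure point diffractive subset of a Meyer set, seen from any viewpoint. We compute the diffraction for every irreducible cut-and-project set. This proves a conjecture of Kumar and Ospina for the usual averaging sets, and we show that the conjecture fails for unrestricted van Hove sequences. We also determine the diffraction and all pattern frequencies of the orbit of a visible point under any finite-index subgroup of $\mathrm{SL}_n(\mathbb Z)$.

## 1. Introduction

Throughout, $n\ge2$, $e(t)=e^{2\pi it}$, $B_R$ is the closed ball of radius $R$ about $0$, and $\bar d$ is upper density along these balls. For a uniformly discrete $P\subset\mathbb R^n$ put
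$$P_{\rm vis}=\{x\in P\setminus\{0\}:\ tx\notin P\text{ for all }0<t<1\}.$$
The *autocorrelation* and the *amplitudes* of $P$ are the following limits, when they exist:
$$\gamma_P=\lim_{R\to\infty}\frac1{\operatorname{vol}B_R}\sum_{x,y\in P\cap B_R}\delta_{x-y},\qquad a_P(\xi)=\lim_{R\to\infty}\frac1{\operatorname{vol}B_R}\sum_{x\in P\cap B_R}e(-\xi\cdot x).$$
The set $P$ is *pure point* if its diffraction $\hat\gamma_P$ is a pure point measure. We call $P$ a *Bragg set* if, moreover, all amplitudes exist and $\hat\gamma_P=\sum_\xi|a_P(\xi)|^2\delta_\xi$. A *Meyer set* is a relatively dense set whose difference set is uniformly discrete. Lattices and regular model sets, with any internal group, are both Meyer sets and Bragg sets [Ho, Sc].

### Previous results

The main theorem of [BMP] says that the visible points of a lattice are pure point, and gives the intensities. It was extended to $k$-free lattice points [PH] and then to weak model sets of maximal density [BHS, KR]. To apply that theory to $P_{\rm vis}$, one must first show that $P_{\rm vis}$ is such a set.

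For regular Euclidean cut-and-project sets, Marklof and Strömbergsson [MS2] proved that $P_{\rm vis}$ has a positive density. This density was computed for special families in [Ha, GKW, Sm].

The strongest diffraction results I know are those of Kumar and Ospina [KO1]. They prove that $P_{\rm vis}$ is pure point in two cases:

- The lattice is $\mathcal O_K^n$, where $K$ is one of the seven real quadratic fields satisfying Hammarhjelm's condition, and the window is convex and centrally symmetric.
- The lattice is Haar-generic and the window is star-shaped.

In [KO2] they treat several viewpoints under similar restrictions. Conjecture 1 of [KO1] asserts that, for every irreducible cut-and-project set, $P_{\rm vis}$ is pure point along any van Hove sequence along which it has positive density.

### New results

**Theorem 1.** *Let $P\subset\mathbb R^n$ be contained in a Meyer set.*

*(a) If $P$ is a Bragg set, so is $P_{\rm vis}$. So is the set of points of $P$ visible simultaneously from finitely many arbitrary points of $\mathbb R^n$.*

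*(b) If $P$ is only assumed pure point, then every autocorrelation of $P_{\rm vis}$, taken along any sequence of radii tending to infinity, has pure point Fourier transform.*

*(c) If $P$ has positive density, then $P_{\rm vis}$ has positive lower density.*

For the explicit formula, write $v=(\pi v,v^\star)\in\mathbb R^n\times\mathbb R^m=\mathbb R^N$, with $m\ge0$. An *irreducible cut-and-project set* is
$$P=\{\pi v:\ v\in L,\ v^\star\in W\}.$$
Here $L\subset\mathbb R^N$ is a lattice, $\pi$ is injective on $L$, $L^\star$ is dense, and $W$ is bounded with nonempty interior and null boundary.

Let $K$ be the set of $t\in\mathbb R$ for which there is a linear map $t^\star$ of $\mathbb R^m$ such that $\tilde t=\operatorname{diag}(tI_n,t^\star)$ maps $\mathbb QL$ into itself. By injectivity $t^\star$ is unique. So $K$ embeds in $\operatorname{End}(\mathbb QL)$ and is a real number field. Let $\hat L=L\otimes\hat{\mathbb Z}$, with Haar probability measure $du$, and put
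$$\mathcal W=\{(y,u)\in W\times\hat L:\ (t^\star y,\tilde tu)\notin W\times\hat L\ \text{ for all }t\in K\cap(0,1)\}.$$
Let $L^\vee$ be the dual lattice. Since $L^\star$ is dense, $\pi$ is injective on $\mathbb QL^\vee$. For $w\in\mathbb QL^\vee$, the character $v\mapsto e(w\cdot v)$ of $L$ extends to $\hat L$.

**Theorem 2.** *Let $P$ be an irreducible cut-and-project set.*

*(a) The diffraction of $P_{\rm vis}$ is $\sum_{w\in\mathbb QL^\vee}|a(w)|^2\delta_{\pi w}$, where*
$$a(w)=\frac1{\operatorname{covol}L}\int_{\mathcal W}e(w^\star\cdot y)\,e(-w\cdot u)\,dy\,du.\tag{1}$$

*(b) The same diffraction is obtained along every van Hove sequence $(A_j)$ along which $P_{\rm vis}$ has its natural density $a(0)$. This condition holds whenever $A_j\subset B_{R_j}$ with $\operatorname{vol}A_j\gg R_j^n$. In particular it holds for the dilates of any bounded Jordan measurable set of positive volume.*

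*(c) Some restriction on $(A_j)$ is necessary. Let $m\ge1$. For almost every $L$ and a suitable ball $W$, there is a nested van Hove sequence exhausting $\mathbb R^n$, depending on $L$, along which $P_{\rm vis}$ has positive density and a diffraction with nonzero absolutely continuous part.*

For example, suppose $K=\mathbb Q$ and $W$ is star-shaped about $0$. Then $\mathcal W=W\times(\hat L\setminus\bigcup_pp\hat L)$. If $w$ has order $q$ modulo $L^\vee$, formula (1) becomes
$$a(w)=\frac{\mu(q)}{\zeta(N)\operatorname{covol}L}\ \prod_{p\mid q}\frac1{p^N-1}\int_We(w^\star\cdot y)\,dy .$$
The case $m=0$ is the theorem of [BMP].

The set $V=\mathbb Z^n_{\rm vis}$ is also an orbit of $\mathrm{SL}_n(\mathbb Z)$, and [BMP] ends by proposing the study of orbits of congruence subgroups. We treat every subgroup $\Gamma$ of finite index. Let $\bar\Gamma$ be the smallest congruence subgroup containing $\Gamma$, and let a subscript $v$ denote a stabiliser.

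**Theorem 3.** *Let $v\in V$, $X=\Gamma v$, $\bar X=\bar\Gamma v$ and $\theta=[\bar\Gamma_v:\Gamma_v]/[\bar\Gamma:\Gamma]$. For every finite $A\subset\mathbb Z^n$,*
$$\operatorname{dens}\{x:x+A\subset X\}=\theta^{|A|}\operatorname{dens}\{x:x+A\subset\bar X\}.$$
*The set $\bar X$ is a Bragg set, and*
$$\hat\gamma_X=\theta^2\hat\gamma_{\bar X}+\theta(1-\theta)\operatorname{dens}(\bar X)\,\mathrm{Leb}.$$
*In particular, $X$ is pure point if and only if $X=\bar X$.*

So the deterministic set $X$ has exactly the local statistics of an independent random thinning of $\bar X$. The congruence case follows from known methods. The new case is that of noncongruence subgroups of $\mathrm{SL}_2(\mathbb Z)$.

**Example.** Let $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ act on $\mathbb Z/7$ by $t\mapsto3t$ and $t\mapsto1-t$. This defines a transitive action of $\mathrm{PSL}_2(\mathbb Z)$. Let $\Gamma\subset\mathrm{SL}_2(\mathbb Z)$ be the stabiliser of $0$. If $\Gamma$ were a congruence subgroup, it would contain $\Gamma(6)$ by [Wo], which is impossible since $7\nmid144$. Hence $\bar\Gamma=\mathrm{SL}_2(\mathbb Z)$, and $\Gamma e_1$ has diffraction $\frac1{49}\hat\gamma_V+\frac{36}{49\pi^2}\mathrm{Leb}$.

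All the results are qualitative: no error terms are claimed.

## 2. Almost all hidden points are hidden by finitely many ratios

In this section $L\subset\mathbb R^n\times\mathbb R^m$ is any lattice, with no injectivity or density assumption. Let $W$ be a ball about $0$, and put
$$\Lambda=\{\pi v:\ v\in L,\ v^\star\in W\}.\tag{2}$$
Every Meyer set is contained in such a set [La, Theorem 3.1]. For each $x\in\Lambda$ fix a lift $\tilde x\in L\cap(\mathbb R^n\times W)$.

**Proposition 4.** *For every $\varepsilon>0$ there is a finite $T\subset(0,1)$ such that*
$$E_T=\{x\in\Lambda\setminus\{0\}:\ tx\in\Lambda\text{ for some }t\in(0,1)\setminus T\}$$
*has upper density less than $\varepsilon$.*

Let $H=\mathrm{SL}_n(\mathbb R)$ act on the first factor of $\mathbb R^n\times\mathbb R^m$. Put $a_s=\operatorname{diag}(s^{-1},s^{1/(n-1)},\dots,s^{1/(n-1)})\in H$, and let $dk$ be Haar probability measure on $\mathrm{SO}(n)$. We use the following theorem. Its application to quasicrystals is due to Marklof and Strömbergsson.

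**Ratner–Shah theorem** ([Ra]; [Sh, Theorem 1.4]; in this setting [MS1, §4]). *There is a closed connected group $G$ with $H\subset G\subset\mathrm{SL}_N(\mathbb R)$ such that the closure of $HL$ in the space of lattices is $GL$, and $GL$ carries a $G$-invariant probability measure $\nu$. The image of $dk$ under $k\mapsto a_skL$ converges weakly to $\nu$ as $s\to\infty$.*

We need no classification of the groups $G$. The next lemma replaces it.

**Lemma 5.** *Let $v,w\in\mathbb R^N$. Suppose that $\pi gv\wedge\pi gw=0$ for all $g\in G$, and that $\pi gv$ is not identically zero. Then there is a constant $t$ with $\pi gw=t\,\pi gv$ for all $g\in G$.*

*Proof.* On a connected open set where $\pi gv\ne0$, write $\pi gw=t(g)\pi gv$ with $t$ smooth. Fix $g$ in this set and put $z=g(w-t(g)v)$, so that $\pi z=0$. For $Y\in\mathfrak g=\operatorname{Lie}G$, differentiating along $\exp(rY)g$ gives
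$$\pi Yz=\frac{d}{dr}\Big|_{r=0}t(\exp(rY)g)\cdot\pi gv.\tag{3}$$
So the subspace $\pi(\mathfrak gz)$ lies in a line.

Each $h\in H$ fixes $z$ and normalises $\mathfrak g$, and $h\pi Yz=\pi(hYh^{-1})z$. So $\pi(\mathfrak gz)$ is $\mathrm{SL}_n(\mathbb R)$-invariant. Since $n\ge2$, it is zero. By (3), $t$ is constant on our open set. The identity $\pi gw=t\pi gv$ extends to $G$ by analyticity. ∎

*Proof of Proposition 4.*

**Step 1: a nearly constant weight.** This step lets us pass from a small set of directions to a small set of points. It uses Poisson summation as in Siegel's proof of Minkowski's theorem.

Choose $\psi\in C_c^\infty(\mathbb R^n)$ and $\chi\in C_c^\infty(\mathbb R^m)$ that are nonnegative, radial and nonincreasing in the radius, with nonnegative Fourier transforms, and with $\psi\ge1$ on $B_2$ and $\chi\ge1$ on $W$. Rescaled self-convolutions of a radially nonincreasing bump function will do. For $\rho\ge1$ put
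$$F(v)=\psi(\pi v/\rho)\chi(v^\star),\qquad \Sigma_s(k)=\sum_{v\in L}F(a_skv),$$
$$c=\frac1{\operatorname{covol}L}\sum_{w\in L^\vee,\ \pi w=0}\hat\chi(w^\star),\qquad M=c\rho^n\!\int\psi .$$
We claim that, with $C_0$ independent of $\rho$,
$$\Sigma_s(k)\ge M\ \text{ for all }s,k,\qquad\limsup_{s\to\infty}\int\Sigma_s(k)\,dk\le M+C_0.\tag{4}$$

For the first inequality, apply Poisson summation. All dual terms are nonnegative. Those with $\pi w=0$ are unaffected by $a_sk$ and sum to $M$.

For the second, let $\varphi\in C_c^\infty(\mathbb R^n)$. Poisson summation and dominated convergence give
$$r^{-n}\sum_{v\in L}\varphi(\pi v/r)\chi(v^\star)\to c\int\varphi\qquad(r\to\infty).$$
Hence for each $c'>c$ there is $r_0$ such that
$$\sum_{v\in L,\ r_0<|\pi v|\le r}\chi(v^\star)\le c'\operatorname{vol}B_r\quad\text{for all }r>0.\tag{5}$$
Put $\kappa_s(x)=\int\psi(a_skx/\rho)\,dk$, so that $\int\Sigma_s\,dk=\sum_v\kappa_s(\pi v)\chi(v^\star)$. The function $\kappa_s$ is radial and nonincreasing, so it is a positive mixture of indicators of balls. Its integral is $\rho^n\int\psi$. By (5), the terms with $|\pi v|>r_0$ contribute at most $c'\rho^n\int\psi$.

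There are finitely many nonzero terms with $0<|\pi v|\le r_0$. They tend to zero, because $\kappa_s(x)\to0$ for fixed $x\ne0$. The terms with $\pi v=0$ contribute $C_0=\psi(0)\sum_{\pi v=0}\chi(v^\star)$. This proves (4).

**Step 2: the set $T$.** Fix $\rho$ and $\eta>0$. Choose a relatively compact open $O\subset G$ with $\nu(OL)>1-\eta$. The set $Z=L\cap\bar O^{-1}\operatorname{supp}F$ is finite.

For each $(v,w)\in Z^2$ consider the analytic function $g\mapsto\pi gv\wedge\pi gw$. Let $\mathcal N\subset G$ be the union of the zero sets of those functions that do not vanish identically. It is closed and Haar-null. Let $T$ consist of the constants in $(0,1)$ that Lemma 5 attaches to the other pairs.

The set $\mathcal U=(O\setminus\mathcal N)L$ is open in $GL$, and $\nu(\mathcal U)>1-\eta$. By the Ratner–Shah theorem, the sets $D_s=\{k:a_skL\notin\mathcal U\}$ satisfy
$$\limsup_{s\to\infty}|D_s|\le\eta .$$

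We claim that
$$x\in E_T\ \text{ and }\ F(a_sk\tilde x)>0\quad\Longrightarrow\quad k\in D_s.\tag{6}$$
Let $y=tx\in\Lambda$ with $t\in(0,1)\setminus T$. Both $a_sk\tilde x$ and $a_sk\tilde y$ lie in $\operatorname{supp}F$. Suppose $a_skL=gL$ with $g\in O\setminus\mathcal N$. Then these two vectors are $gv$ and $gw$ with $v,w\in Z$, and $\pi gw=t\pi gv\ne0$. Since $g\notin\mathcal N$, the function attached to $(v,w)$ vanishes identically. So $t\in T$, a contradiction.

**Step 3: counting.** Take $s=R/\rho$ with $R$ large. If $|x|\le R$ and $kx$ makes an angle at most $s^{-n/(n-1)}$ with $e_1$, then $|a_skx/\rho|\le2$. Hence $\kappa_s(x)\ge c_ns^{-n}$ on $B_R$, where $c_n>0$ depends only on $n$. By (6) and the first part of (4),
$$c_n\rho^nR^{-n}\,|E_T\cap B_R|\le\int_{D_s}\Sigma_s\,dk\le M|D_s|+\int(\Sigma_s-M)\,dk .$$
The second part of (4) now gives $\bar d(E_T)\le C(\eta+\rho^{-n})$, with $C$ independent of $\eta$ and $\rho$. Take $\rho$ large and $\eta$ small. ∎

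## 3. Proof of Theorem 1

Fix $\Lambda\supset P$ as in (2). Then $0\in\Lambda=-\Lambda$, and every sumset $\Lambda+\dots+\Lambda$ is locally finite. Thus for finite $J$ the set $J+\Lambda+\Lambda$ has a locally finite difference set, and so is uniformly discrete.

**Lemma 6.** *If $t>0$ and $D=\Lambda\cap t^{-1}\Lambda$ has positive upper density, then $\Lambda\cup t^{-1}\Lambda$ is uniformly discrete.*

*Proof.* We use Ruzsa's covering argument. Suppose $J\subset t^{-1}\Lambda$ and the sets $j+D$, $j\in J$, are disjoint. They lie in $t^{-1}(\Lambda+\Lambda)$, so $|J|\,\bar d(D)\le\bar d(t^{-1}(\Lambda+\Lambda))<\infty$. Take a maximal such $J$ containing $0$. Then $t^{-1}\Lambda\subset J+D-D$, so $\Lambda\cup t^{-1}\Lambda\subset J+\Lambda+\Lambda$. ∎

On bounded uniformly continuous functions on $\mathbb R^n$, use the seminorm $\|u\|=\limsup_R(\operatorname{vol}B_R)^{-1}\int_{B_R}|u|$. Such a function is *Besicovitch almost periodic* if it is a limit of trigonometric polynomials. It is *mean almost periodic* if its translates form a totally bounded set, or equivalently if its $\varepsilon$-almost periods are relatively dense for each $\varepsilon>0$. Each class is an algebra that is closed under translations, dilations and limits in the seminorm.

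Write $\omega_P=\sum_{x\in P}\delta_x$. A uniformly discrete set $P$ is almost periodic, in either sense, if $\omega_P*\varphi$ is so for all $\varphi\in C_c(\mathbb R^n)$. Lenz, Spindeler and Strungaru [LSS] proved the following, with all averages taken along any one van Hove sequence:

- $P$ is a Bragg set if and only if it is Besicovitch almost periodic.
- If the autocorrelation exists, $P$ is pure point if and only if it is mean almost periodic.

In what follows, "almost periodic" has either meaning, fixed throughout.

**Lemma 7.** *Among the subsets of a fixed uniformly discrete set, the almost periodic ones are closed under intersections, differences and limits in upper density. In particular, subsets of density zero are almost periodic.*

*Proof.* Let distinct points be at distance at least $r$. Suppose $\varphi$ is supported in $B_{r/4}$, and $\varphi'$ is supported in $B_{r/3}$ and equals $1$ on $B_{r/4}$. Then
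$$\omega_{P\cap P'}*\varphi=(\omega_P*\varphi)(\omega_{P'}*\varphi').$$
Every test function is a finite sum of translates of such $\varphi$. This handles intersections, and differences follow by linearity. For limits, use $\|\omega_P*\varphi-\omega_{P'}*\varphi\|\le\|\varphi\|_1\,\bar d(P\triangle P')$. ∎

*Proof of (a) and (b).* Let $P$ be almost periodic and $0<t<1$. Then $t^{-1}P$ is almost periodic. By Lemma 6, either $P\cap t^{-1}P$ has density zero or $P\cup t^{-1}P$ is uniformly discrete. In both cases $P\cap t^{-1}P$ is almost periodic by Lemma 7. Hence, for finite $T\subset(0,1)$, so is
$$P_T=P\setminus\bigcup_{t\in T}t^{-1}P.$$
Now $P_{\rm vis}\subset P_T$ and $P_T\setminus P_{\rm vis}\subset E_T\cup\{0\}$. By Proposition 4 and Lemma 7, $P_{\rm vis}$ is almost periodic. This property persists when the seminorm is taken along a sequence of radii. The two characterisations from [LSS] give (b) and the first claim of (a).

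The points visible from $z$ form the set $z+(P-z)_{\rm vis}$, and the hypotheses are translation invariant. Lemma 7 then handles finitely many viewpoints.

*Proof of (c).* Call a line through $0$ *rich* if it contains a nonzero $z\in\Lambda+\Lambda$ with $|z|\le\varepsilon R$. If $z$ is the shortest such vector, the line carries at most $1+2R/|z|$ points of $P\cap B_R$. Summing over $z$, rich lines carry $O(\varepsilon^{n-1}R^n)$ points in all.

Any other line through $0$ carries at most $1+2/\varepsilon$ points of $P\cap B_R$. If it carries a nonzero one, it carries a visible one. Fixing $\varepsilon$ small gives $|P_{\rm vis}\cap B_R|\gg R^n$. ∎

**Remark.** "Meyer" cannot be weakened to "Delone". Select each point of $2\mathbb Z^2\setminus\{0\}$ independently with probability $1/2$. In $\mathbb Z^2$, move each selected $x$ by less than $1/(10|x|)$ onto its own ray of irrational slope. The result is a Delone set and a Bragg set. Its visible points are $V$ together with the moved points, and their diffraction almost surely has a Lebesgue component.

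## 4. Proof of Theorem 2

**Only ratios in $K$ matter.** Suppose $D=P\cap t^{-1}P$ has positive upper density. Then no nonzero linear function on $\mathbb R^n$ is bounded on $D$.

If $w\in L^\vee$ is orthogonal to the lifts $\tilde x$ of all $x\in D$, then $\pi w\cdot x=-w^\star\cdot\tilde x^\star$ is bounded on $D$. So $\pi w=0$, and hence $w=0$. Thus these lifts span $\mathbb QL$, and therefore $t\,\pi(\mathbb QL)\subset\pi(\mathbb QL)$.

It follows that there is a linear map $\tau$ of $\mathbb R^N$ preserving $\mathbb QL$ with $\pi\tau=t\pi$. Write $\tau(x,y)=(tx,\,Cx+t^\star y)$. For $x\in D$, the vector $\tau\tilde x$ is the lift of $tx\in P$, so $Cx$ is bounded on $D$. Hence $C=0$ and $t\in K$.

Let $T$ increase through finite sets exhausting $K\cap(0,1)$. By what we have just shown and Proposition 4,
$$\bar d(P_T\setminus P_{\rm vis})\to0.\tag{7}$$

**(a)** Define $\mathcal W_T$ like $\mathcal W$, using only $t\in T$. Since $\pi$ is injective on $\mathbb QL$,
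$$P_T=\{\pi v:\ v\in L,\ (v^\star,v)\in\mathcal W_T\}.$$
Choose $q\ge1$ with $q\tilde tL\subset L$ for all $t\in T$. Then $\mathcal W_T$ is the preimage of a bounded set with null boundary in $\mathbb R^m\times L/qL$, and $L$ has dense image in this group.

By the diffraction theorem for regular model sets [Ho, Sc], the autocorrelation and amplitudes of $P_T$ exist and are the same along every van Hove sequence. The amplitudes vanish off $\pi(\mathbb QL^\vee)$, and at $\pi w$ they are given by (1) with $\mathcal W_T$ in place of $\mathcal W$. The integrand comes from the identity $e(-\pi w\cdot\pi v)=e(w^\star\cdot v^\star)e(-w\cdot v)$.

The set $P_{\rm vis}$ is a Bragg set by Theorem 1. By (7), its amplitudes are the limits of those of $P_T$. Since $\mathcal W_T\downarrow\mathcal W$, this proves (a).

**(b)** Along $(A_j)$, the density of $P_T$ decreases to $a(0)$ as $T$ increases. If $P_{\rm vis}$ has density $a(0)$ along $(A_j)$, the density of $P_T\setminus P_{\rm vis}$ along $(A_j)$ therefore tends to $0$.

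Deleting a subset of upper density $\delta$ from a subset of $P$ changes the approximate autocorrelations, tested against $\varphi\in C_c$, by $O_\varphi(\delta)+o(1)$. So the autocorrelation of $P_{\rm vis}$ along $(A_j)$ exists and equals $\lim_T\gamma_{P_T}$. This does not depend on $(A_j)$.

If $A_j\subset B_{R_j}$ and $\operatorname{vol}A_j\gg R_j^n$, then upper density along $(A_j)$ is $O(\bar d)$. So (7) gives the density condition.

**(c)** We adapt the Chinese remainder argument used for lattices in [PH]. Almost every $L$ is irreducible and has the property that linearly independent pairs of lattice vectors have linearly independent projections. Let $W$ be a ball about $0$ whose boundary misses $L^\star$. Then $P_{\rm vis}$ consists of the points of $P$ with primitive lift.

Keep each point of $P_{\rm vis}$ independently with probability $1/2$. By the strong law of large numbers, almost every outcome $Y$ has density $a(0)/2$ and satisfies $\gamma_Y=\frac14\gamma_{P_{\rm vis}}+\frac14a(0)\delta_0$. Fix such a $Y$. We claim that for every $r$ there is $z$ with
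$$(P_{\rm vis}-z)\cap B_r=Y\cap B_r.\tag{8}$$

Let $E\ni0$ be the set of lifts of $P\cap B_r$. Choose $p_0\ge2$ so large that $|E|\sum_{p>p_0}p^{-N}<1$ and $(E-E)\cap pL=\{0\}$ for all primes $p>p_0$. Give each primitive $y\in E$ with $\pi y\notin Y$ its own prime $p_y>p_0$. Consider the $v\in L$ satisfying
$$v\in pL\ \ (p\le p_0),\qquad v+y\in p_yL\ \ (\text{all such }y),\qquad |v^\star|<\eta.$$
Their projections have a density $d>0$. For small $\eta$ they all satisfy $(P-\pi v)\cap B_r=P\cap B_r$.

For each remaining prime $p$ and each $y\in E$, those $v$ with $v+y\in pL$ have density $dp^{-N}$. Those for which this happens with some $p>p_1$ have upper density $O(\sum_{p>p_1}p^{-n})$, because $\pi(v+y)/p$ lies in a fixed uniformly discrete set. Taking $p_1$ large, we find a $v$ avoiding all these events. For this $v$ and $y\in E$, the vector $v+y$ is primitive exactly when $\pi y\in Y$. This proves (8) with $z=\pi v$.

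Let $z_i$ satisfy (8) for $r_i=2^{2^i}$, and put $A_j=B_j\cup\bigcup_{i\le j}(z_i+B_{r_i})$. This is a nested van Hove sequence exhausting $\mathbb R^n$, and its last ball carries all but $o(1)$ of its volume. Along it, $P_{\rm vis}$ has density $a(0)/2$ and autocorrelation $\gamma_Y$. ∎

## 5. Proof of Theorem 3

Letters from §§2–4 are reused here with new meanings.

Choose $M$ such that $\bar\Gamma$ contains the principal congruence subgroup $\Gamma(M)$. The group $\Gamma(M)$ is transitive on the primitive vectors in each class modulo $M$. So $\bar X$ is the intersection of $V$ with a periodic set. Sieving only by the primes $p\le p_0$ shows that $\bar X$ is a limit in upper density of periodic sets. Hence its pattern densities exist, and it is a Bragg set by Lemma 7. Its density is positive, since finitely many of its $\mathrm{SL}_n(\mathbb Z)$-images cover $V$.

For $n\ge3$ we have $\Gamma=\bar\Gamma$ [BMS], and the proof is complete. From now on $n=2$.

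Call $f:\mathbb Z^2\to[-1,1]$ *virtually invariant* if it is invariant under a normal subgroup $N$ of finite index in $\mathrm{SL}_2(\mathbb Z)$. Let $f^\flat$ be the average of $f\circ\gamma$ over $\gamma\in\bar N/N$. This is the average of the $\Gamma(M)$-orbit of $f$ for every sufficiently divisible $M$, so it does not depend on $N$. The operation is linear and idempotent. It commutes with $\mathrm{SL}_2(\mathbb Z)$ and with multiplication by periodic functions.

For $f=1_X$, take $N\subset\Gamma$. Since $\bar\Gamma=\Gamma\bar N$, the function $1_X^\flat$ is also the average over $\bar\Gamma/N$. For $\gamma\in\bar\Gamma$ we have $\gamma v\in X$ exactly when $\gamma\in\Gamma\bar\Gamma_v$. Hence
$$1_X^\flat=\theta\,1_{\bar X}.$$
In particular, $\theta=1$ if and only if $X=\bar X$.

**Proposition 8.** *Let $f_1,\dots,f_k$ be virtually invariant with $f_1^\flat=0$, and let $a_1,\dots,a_k\in\mathbb Z^2$ be distinct. Then*
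$$\sum_{x\in\mathbb Z^2\cap B_R}\ \prod_if_i(x+a_i)=o(R^2).$$

This implies Theorem 3. Write $1_X=\theta1_{\bar X}+f$ with $f^\flat=0$, and expand $\prod_{a\in A}1_X(x+a)$. Every term containing $f$ has mean zero, which gives the density formula. The cases $|A|\le2$ give $\gamma_X=\theta^2\gamma_{\bar X}+\theta(1-\theta)\operatorname{dens}(\bar X)\delta_0$.

We prove Proposition 8 in four steps. By appending a factor $1$, we may always assume $k\ge2$.

### 5.1 Orthogonality to equivariant nilsequences

Let $S=\mathrm{SL}_2(\mathbb R)$. Let $\mathfrak g$ be a nilpotent real Lie algebra with a rational structure, on which $S$ acts by automorphisms through a representation defined over $\mathbb Q$. Let $G$ be $\mathfrak g$ with the Baker–Campbell–Hausdorff product.

Call a lattice $\Delta\subset G$ *rational* if $\Delta\subset\mathfrak g_{\mathbb Q}$. Fix an $\mathrm{SL}_2(\mathbb Z)$-invariant additive lattice $\mathfrak l\subset\mathfrak g_{\mathbb Q}$. Given a rational $\Delta$, the set $m\mathfrak l$ is a subgroup of finite index in $\Delta$ for all sufficiently divisible $m$ [CG, §5.4].

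Let $\mathcal E(\mathfrak g)$ be the space of $S$-equivariant polynomial maps $P:\mathbb R^2\to\mathfrak g$ with $P(0)=0$. Homogeneous components of such maps are equivariant. The values of a nonzero component of degree $d$ span a copy of $\operatorname{Sym}^d\mathbb R^2$, so $d<\dim\mathfrak g$. Thus $\mathcal E(\mathfrak g)$ is finite-dimensional, graded and defined over $\mathbb Q$. It is also a group under the pointwise product.

**Lemma 9.** *Let $f$ be virtually invariant with $f^\flat=0$. Let $\Delta$ be rational, $\Phi\in C_c(\mathbb R^2\times G/\Delta)$, $P_j\in\mathcal E(\mathfrak g)$ and $R_j\to\infty$. Then*
$$R_j^{-2}\sum_{x\in\mathbb Z^2}f(x)\,\Phi(x/R_j,P_j(x)\Delta)\to0.$$

*Proof.* We use induction on $\dim\mathfrak g$. It suffices to prove convergence along some subsequence. Lifting $\Phi$, we may assume $\Delta=m\mathfrak l$, so that $\mathrm{SL}_2(\mathbb Z)$ acts on $\mathbb R^2\times G/\Delta$. Put
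$$\lambda_j^f=R_j^{-2}\sum_xf(x)\,\delta_{(x/R_j,\,P_j(x)\Delta)},\qquad\lambda=\mathrm{Leb}\times\mathrm{Haar}.$$
Equivariance gives $\gamma_*\lambda_j^f=\lambda_j^{f\circ\gamma^{-1}}$ for $\gamma\in\mathrm{SL}_2(\mathbb Z)$.

*Case 1: $\lambda_j^1\to\lambda$ vaguely.* This includes $\mathfrak g=0$. Along a subsequence, $\lambda_j^f\to\phi\lambda$ with $\phi$ bounded and $N$-invariant.

The module $\mathfrak g/[\mathfrak g,\mathfrak g]$ has no trivial summand. Otherwise it would carry a nonzero invariant functional $\eta$ that is integral on $\Delta$. Then $\eta\circ P_j$ would be an $S$-invariant polynomial vanishing at $0$, hence zero. This contradicts equidistribution.

On the finite-volume space $(S\ltimes G)/(N\ltimes\Delta)$ define $\tilde\phi(sg)=\phi(s^{-1}e_1,g\Delta)$, for $s\in S$ and $g\in G$. This is well defined, and it is left-invariant under the unipotent stabiliser of $e_1$. By Moore's theorem [Mo] it is $S$-invariant.

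By Mautner's lemma, $\tilde\phi$ is then fixed by $\exp Y$ for every $Y\in\mathfrak g$ of nonzero weight under the diagonal group. So the Lie algebra of its stabiliser meets $\mathfrak g$ in an $S$-invariant subalgebra containing every nontrivial irreducible submodule. This subalgebra surjects onto $\mathfrak g/[\mathfrak g,\mathfrak g]$, so it equals $\mathfrak g$ by nilpotency.

Thus $\phi$ is a constant $c$. Consequently $\lambda_j^{f\circ\gamma}\to c\lambda$ for every $\gamma\in\mathrm{SL}_2(\mathbb Z)$. Averaging over $\bar N/N$ and using $f^\flat=0$ gives $c=0$.

*Case 2: $\lambda_j^1\not\to\lambda$.* We make the Green–Tao factorisation equivariant. Along a subsequence, $P_j(x)\Delta$ fails to be $\delta$-equidistributed on a square $x_j+\{1,\dots,H_j\}^2$, where $\delta>0$ is fixed, $H_j\asymp R_j$ and $x_j=O(R_j)$. The $P_j$ are polynomial sequences for a fixed rational filtration: the lower central series with each term repeated $\dim\mathfrak g$ times.

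We apply [GT, Theorem 8.6], in the equal-sides case proved in the erratum. It gives a nonzero functional $\eta$ on $\mathfrak g/[\mathfrak g,\mathfrak g]$, integral on $\Delta$ and drawn from a fixed finite set, with the following property. For each multi-index $\alpha$, the coefficient of $\binom x\alpha$ in $\eta P_j(x_j+x)$ is within $O(R_j^{-|\alpha|})$ of an integer. Pass to a subsequence with $\eta$ fixed. Translating back,
$$\eta P_j(x)=r_j(x)+s_j(x/R_j),$$
where the polynomials $r_j$ have rational coefficients with a fixed denominator and the $s_j$ have bounded coefficients.

The ideal $\mathfrak g'=\bigcap_{s\in S}s(\ker\eta)$ is proper, rational and $S$-invariant, and it contains $[\mathfrak g,\mathfrak g]$. Let $G'$ be the corresponding subgroup. The kernel of $P\mapsto\eta P$ on $\mathcal E(\mathfrak g)$ is $\mathcal E(\mathfrak g')$.

Choose a degree-preserving linear map $\sigma$ from polynomials to $\mathcal E(\mathfrak g)$, defined over $\mathbb Q$, with $\eta\,\sigma(\eta P)=\eta P$ for all $P\in\mathcal E(\mathfrak g)$. Put $\rho_j=\sigma r_j$ and $\epsilon_j=\sigma s_j$, and define $P_j'$ by
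$$P_j(x)=\epsilon_j(x/R_j)\,P_j'(x)\,\rho_j(x).$$
Modulo $[\mathfrak g,\mathfrak g]$ we have $P_j'\equiv P_j-\sigma(\eta P_j)$. Hence $P_j'\in\mathcal E(\mathfrak g')$. Along a subsequence, $\epsilon_j\to\epsilon$.

The coefficients of $\rho_j$ lie in $D^{-1}\mathfrak l$ for a fixed integer $D$. The group element $Y^{-1}(Y+Z)$ is a rational polynomial in $(Y,Z)$ that vanishes at $Z=0$. So on $D^{-1}\mathfrak l$ the coset $Y\Delta$ depends only on $Y$ modulo a fixed multiple of $\mathfrak l$. Therefore $\rho_j(x)\Delta$ has a period $q$ independent of $j$, and takes values in a fixed finite set. Along a subsequence, $\rho_j(x)\Delta=g_r\Delta$ for $x\equiv r\pmod q$, with fixed rational $g_r$.

For each residue $r$, apply the induction hypothesis to $\mathfrak g'$, the maps $P'_j$, the function $f1_{r+q\mathbb Z^2}$, the rational lattice $\Delta_r=G'\cap g_r\Delta g_r^{-1}$, and the test function $(z,h\Delta_r)\mapsto\Phi(z,\epsilon(z)hg_r\Delta)$. Summing over $r$ finishes the proof. ∎

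### 5.2 Gowers uniformity

For finitely supported $F:\mathbb Z^2\to\mathbb R$ put
$$U_k(F)=\sum_{y,h_1,\dots,h_k\in\mathbb Z^2}\ \prod_{\omega\in\{0,1\}^k}F(y+\omega\cdot h).$$

**Lemma 10.** *Let $f$ be virtually invariant with $f^\flat=0$. Let $Q=y_0+\{0,\dots,H-1\}^2$ with $y_0=O(H)$. Then $U_k(f1_Q)=o(H^{2(k+1)})$ as $H\to\infty$.*

*Proof.* Suppose this fails along a sequence of squares $Q_j$ of side $H_j$. Up to a translation, $y\mapsto y_1+2H_jy_2$ embeds $Q_j$ in $\{1,\dots,2H_j^2\}$ as a Freiman isomorphism of order $2$. So it preserves the sum $U_k$, and the transported function has Gowers norm $\gg1$ in $U^k[2H_j^2]$.

By the inverse theorem [GTZ], such a function has correlation $\gg1$ with a sequence $\ell\mapsto\Psi_j(g_j^\ell p_j)$. Here $p_j$ lies in one of finitely many $(k-1)$-step nilmanifolds $G_0/\Delta_0$, with $G_0$ connected and simply connected, $g_j\in G_0$, and the $\Psi_j$ are uniformly bounded and uniformly Lipschitz.

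Pass to a subsequence with a fixed nilmanifold, and absorb the translation into $p_j$. Conjugating $g_j$ by a bounded representative of $p_j$, we may take $p_j=\Delta_0$. By Arzelà–Ascoli we may take $\Psi_j=\Psi$ fixed. We may also assume that the squares $Q_j/H_j$ converge, and approximate their indicators by a fixed $\psi\in C_c(\mathbb R^2)$. With $Y_j=\log g_j$ we obtain
$$\Big|\sum_yf(y)\,\psi(y/H_j)\,\Psi\big(\exp((y_1+2H_jy_2)Y_j)\Delta_0\big)\Big|\gg H_j^2.\tag{9}$$

Let $\mathfrak g$ be the free $(k-1)$-step nilpotent Lie algebra on $\mathbb R^2\otimes(\mathfrak g_0\oplus\mathfrak g_0)$, with $S$ acting through the first factor. The map $y\otimes(Y,Y')\mapsto y_1Y+y_2Y'$ extends to a rational homomorphism $\mathfrak g\to\mathfrak g_0$. This homomorphism sends some rational lattice into $\Delta_0$. The maps $P_j(y)=y\otimes(Y_j,2H_jY_j)$ lie in $\mathcal E(\mathfrak g)$, so (9) contradicts Lemma 9. ∎

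We will use twice the standard box inequality, which follows from $\ell$ applications of Cauchy–Schwarz. If $F$ is real, $|b_i|\le1$ and $b_i$ does not depend on $z_i$, then
$$\Big|\mathbb E_{z_1,\dots,z_\ell}F(z)\prod_ib_i(z)\Big|^{2^\ell}\le\mathbb E_{z^0,z^1}\prod_{\omega\in\{0,1\}^\ell}F(z_1^{\omega_1},\dots,z_\ell^{\omega_\ell}).\tag{10}$$

### 5.3 Collinear patterns

**Lemma 11.** *Let $f_1,\dots,f_k$ be virtually invariant with $f_1^\flat=0$. Let $v\in V$, let $t_1=0$, and let $t_2,\dots,t_k$ be nonzero integers. For every bounded convex $\Omega$,*
$$\sum_{x\in\mathbb Z^2\cap R\Omega}\ \prod_if_i(x+t_iv)=o(R^2).$$

*Proof.* A Farey dissection will turn the fixed shift $v$ into a variable one.

After a change of basis, $v=e_1$. Discard a thin strip about $x_2=0$, cut the rest along the lines $x_1=jx_2$, apply matrices $\pm\left(\begin{smallmatrix}1&j\\0&1\end{smallmatrix}\right)$, and rescale $R$. This reduces us to $\Omega\subset\{0\le x_1<x_2\le1\}$.

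Put $Y=\lfloor\sqrt R\rfloor$. For consecutive Farey fractions $a/c<a'/c'$ of order $Y$ in $[0,1]$, put
$$\gamma=\begin{pmatrix}a'&a\\c'&c\end{pmatrix}\in\mathrm{SL}_2(\mathbb Z),\qquad b=\gamma^{-1}e_1=(c,-c').$$
We have $c,c'\le Y<c+c'$, and $b$ determines the two fractions. Write $\gamma=\gamma_b$. The points of $R\Omega$ with $a/c\le x_1/x_2<a'/c'$ are the points $\gamma_by$ with $y$ in a convex set $C_b\subset[0,R/c']\times[0,R/c]$. Our sum is therefore
$$\sum_b\ \sum_{y\in\mathbb Z^2\cap C_b}\ \prod_i(f_i\circ\gamma_b)(y+t_ib).$$

Fix $0<\varepsilon<1/2$. If $c<\varepsilon Y$, there are at most $c$ choices of $c'$, and each $C_b$ contains $O(R^2/(cY))$ lattice points. The same holds with $c$ and $c'$ exchanged. So the $b$ with $\min(c,c')<\varepsilon Y$ contribute $O(\varepsilon R^2)$.

For the other $b$ we have $C_b\subset[0,2Y/\varepsilon]^2$. Cover this region by a grid of squares $Q$ of side $\lfloor\varepsilon^2Y\rfloor$. The boundary of $C_b$ meets $O(\varepsilon^{-3})$ squares, and these contain $O(\varepsilon Y^2)$ points. Summed over $b$, this is again $O(\varepsilon R^2)$.

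There are $O_\varepsilon(1)$ squares $Q$ and finitely many tuples $(f_i\circ\gamma)_i$. So it suffices to prove, for each of them, that
$$\sum_{b\in[-Y,Y]^2}\Big|\sum_{y\in Q}\prod_i(f_i\circ\gamma)(y+t_ib)\Big|=o(Y^4).\tag{11}$$

Replace the absolute value by a sign depending on $b$, extended by zero outside $[-Y,Y]^2$. Work in $\mathbb F_p^2$, where $p\asymp_\varepsilon Y$ is a prime large enough to prevent wraparound. Substitute
$$y=z_1+\dots+z_k,\qquad b=-\sum_{i\ge2}z_i/t_i .$$
This linear map onto pairs $(y,b)$ is surjective. The vector $b$ does not depend on $z_1$, and $y+t_ib$ does not depend on $z_i$ for $i\ge2$. By (10), the left side of (11) is at most
$$p^4\big(p^{-2(k+1)}U_k((f_1\circ\gamma)1_Q)\big)^{1/2^k}.$$
This is $o(Y^4)$ by Lemma 10. ∎

### 5.4 Proof of Proposition 8

We average over shears. A similar averaging is used by Frączyk and Machado [FM] for invariant random subsets of $\mathbb Z^d$. Here there is no invariant law, so we work in thin triangles that are almost invariant under a shear.

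Let $N$ fix all the $f_i$, and let $w$ be its index. Fix an integer $J\ge1$ and $0<\delta<1$. Call $v\in V$ *admissible* if it is parallel to no $a_i-a_1$ with $i\ge2$. This excludes finitely many $v$. For admissible $v$, let $\hat v=v/|v|$ and put
$$T_v=\{s\hat v+\delta\tau|v|^{-2}\hat v^\perp:\ 0<s\le1,\ |\tau|\le s\}.$$

The shear $ux=x+w\det(v,x)v$ is a $w$-th power in $\mathrm{SL}_2(\mathbb Z)$, so it lies in $N$. In the coordinates above it is $(s,\tau)\mapsto(s+w\delta\tau,\tau)$. Hence, for $m\ge0$,
$$\operatorname{vol}(u^mT_v\triangle T_v)\le4mw\delta\operatorname{vol}T_v .$$
Also $f_i(x+a_i)=f_i(u^mx+a_i+m\beta_iv)$, where $\beta_i=w\det(v,a_i)$. Admissibility gives $\beta_i\ne\beta_1$ for $i\ge2$.

Take $m=m_2+\dots+m_k$ with $1\le m_j\le J$. Change variables by $u^m$, then translate by the fixed vector $-a_1-\sum_j\beta_jm_jv$. With $\mathbb E_x$ denoting the average over $\mathbb Z^2\cap RT_v$, we get
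$$\mathbb E_x\prod_if_i(x+a_i)=\mathbb E_x\,\mathbb E_{m_2,\dots,m_k}\prod_if_i\Big(x+a_i-a_1+\sum_{j\ge2}(\beta_i-\beta_j)m_jv\Big)+O(kJw\delta)+o(1),$$
with an absolute implied constant.

For $i\ge2$, the $i$-th factor does not depend on $m_i$. By Hölder's inequality and (10), the $2^{k-1}$-th power of the main term is at most
$$\mathbb E_{m^0,m^1}\,\mathbb E_x\prod_{\omega\in\{0,1\}^{k-1}}f_1(x+t_\omega v),\qquad t_\omega=\sum_{j\ge2}(\beta_1-\beta_j)m_j^{\omega_j}.$$
For each $\omega\ne0$, the probability that $t_\omega=t_0$ is at most $1/J$. When no such coincidence occurs, the inner average tends to zero by Lemma 11. Therefore, uniformly in $v$,
$$\limsup_{R\to\infty}\Big|\mathbb E_x\prod_if_i(x+a_i)\Big|\le O(kJw\delta)+(2^{k-1}/J)^{2^{1-k}}.\tag{12}$$

Badly approximable numbers have measure zero. So almost every direction lies in infinitely many of the closed arcs subtended by the triangles $T_v$. By Vitali's covering theorem, finitely many disjoint such arcs cover the circle up to measure $\delta$. The corresponding triangles are disjoint, and their union differs from the unit disc by a set of area $O(\delta)$. Summing (12) over them gives
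$$\limsup_{R\to\infty}R^{-2}\Big|\sum_{x\in\mathbb Z^2\cap B_R}\prod_if_i(x+a_i)\Big|\ll kJw\delta+(2^{k-1}/J)^{2^{1-k}}.$$
Let $\delta\to0$ and then $J\to\infty$. This proves Proposition 8, and with it Theorem 3. ∎
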